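\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\LL}{\mathbb L}
\newcommand{\cU}{\mathcal U}\newcommand{\cM}{\mathcal M}\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\mult}{mult}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lev}{lev}\DeclareMathOperator{\SL}{SL}
\numberwithin{equation}{section}
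\title{Strong monodromy with multiplicities\\ for flattening ideals of generic tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove the strong motivic monodromy conjecture, including the bound on
pole orders by root multiplicities, for all sums of products of ideals of
minors of the one-factor flattenings of a generic tensor. The order of the
tensor is arbitrary. One factor must be left unconstrained and be large
compared with the sizes of the minors. This covers the corresponding
subspace varieties. Pole orders and multiplicities are separated by an
explicit polyhedral invariant. The main tool is a lower bound for the root
multiplicities of an arbitrary ideal. It is obtained by integrating the
Bernstein equation over a compact group, with exponents in the cohomology
ring of a toric variety.

Keywords. Bernstein--Sato polynomial, strong monodromy conjecture, root
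multiplicities, tensor flattening, subspace variety.

MSC(2020). 14F10, 14E18, 14M12, 14N07.
\end{abstract}

\begingroup\small\tableofcontents\endgroup

\section{Introduction}

The strong monodromy conjecture predicts that the poles of the motivic zeta
function of an ideal $I$ are roots of its Bernstein--Sato polynomial
$b_I(s)$. Its form with multiplicities, which goes back to Denef and Loeser
\cite{DL} for the topological zeta function, asks that a pole of order $k$
be a root of multiplicity at least $k$.

The assertion about roots is known, for one or more of the usual zeta
functions, for plane curves \cite{Loeser}, monomial ideals \cite{HMY},
hyperplane arrangements \cite{DY,Wu}, and generic determinantal ideals
\cite{CZa}. For an arbitrary polynomial in $n$ variables it is known for
poles of order at least $n-1$ \cite{Esterov} and for remarkable poles
\cite{BSZ}. Less is known about multiplicities. Beyond curves, the known
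cases include maximal minors and submaximal Pfaffians \cite{LRWW} and
certain homogeneous polynomials \cite{Saito}. Chen and Zuo recently settled
all generic Pfaffian ideals by computing the whole polynomial \cite{CZp}.
Their computation uses Capelli operators on a multiplicity-free space, and
the poles that occur have order at most two.

We pass from matrices to tensors of any order, and from one ideal of minors
to arbitrary sums of products of such ideals. The space now has infinitely
many orbits in general, and we do not compute $b_I(s)$. Let
\[
 X=\C^{a_1}\otimes\cdots\otimes\C^{a_d}\otimes W,\qquad W=\C^w,\qquad d\ge1.
\]
We call the first $d$ factors the \emph{modes}. The flattening $F_j(x)$ of
$x\in X$ is the matrix whose $a_j$ rows are the slices of $x$ in mode $j$.
Let $I_{j,r}$ be its ideal of $r\times r$ minors. Fix bounds
$1\le\rho_j\le a_j$ on the sizes of the minors, and assume that
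\begin{equation}\label{eq:range}
 w\ge\rho_j\rho_{j'}\quad(j\ne j'),\qquad w\ge\min(a_j,\rho_j+1)\quad(1\le j\le d).
\end{equation}
For $d=1$ this allows all minors of any generic matrix, after transposing
if necessary. Put $\cU=\{(j,r):1\le r\le\rho_j\}$. A \emph{flattening
ideal} is an ideal
\begin{equation}\label{eq:ideal}
 I=\sum_{m\in\cM}\ \prod_{u\in\cU}I_u^{m_u},
 \qquad \varnothing\ne\cM\subset\N^{\cU}\setminus\{0\}\ \text{ finite}.
\end{equation}

The result involves the following combinatorial data. A \emph{state} is an
element of
\[
 \cS=\{0\}\cup\prod_{j=1}^d\bigl(\{1,\ldots,\rho_j-1\}\cup\{a_j\}\bigr).
\]
States are ordered componentwise, and the largest is $a=(a_1,\ldots,a_d)$.
For $i\in\cS$ define $\nu_i\in\N$ and $N_i\in\N^\cU$ by
\begin{equation}\label{eq:data}
 \nu_i=w\Bigl(\prod_ja_j-\prod_ji_j\Bigr)-\sum_ji_j(a_j-i_j),\qquad
 N_{i,(j,r)}=\max(r-i_j,0).
\end{equation}
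Let $C\subset\cS\setminus\{a\}$ be a chain. A set $A\subset\cU$
\emph{covers} $C$ if, for each nonzero $\mu\in C$ and each $j$ with
$\mu_j<a_j$, it contains a pair $(j,r)$ with $r>\mu_j$. For
$\gamma\in\R^C_{\ge0}$ put
\[
 \nu(\gamma)=\sum_{\mu\in C}\gamma_\mu\nu_\mu,\qquad
 N(\gamma)=\sum_{\mu\in C}\gamma_\mu N_\mu,\qquad
 \varphi(\gamma)=\min_{m\in\cM}\langle m,N(\gamma)\rangle.
\]
Consider a nonzero cone that meets $\R^C_{>0}$ and has the form
\begin{equation}\label{eq:cone}
 \sigma=\{\gamma\in\R^C_{\ge0}:\langle m,N(\gamma)\rangle=\varphi(\gamma)
 \text{ for all }m\in\cM_\sigma\},
\end{equation}
where $\cM_\sigma\subset\cM$ is nonempty and is taken as large as possible.
A pair $u$ is \emph{active} if $m_u>0$ for some $m\in\cM_\sigma$. The cone
is \emph{admissible} if the active pairs cover $C$. Let $\kappa_I(\alpha)$
be the largest dimension of an admissible cone, for any chain, on which
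$\nu=\alpha\varphi$. It is zero if there is no such cone.

\begin{maintheorem}[Pole orders and root multiplicities]\label{thm:main}
Assume \eqref{eq:range}. For every flattening ideal $I$ and every rational
$\alpha>0$,
\begin{equation}\label{eq:main}
 \ord^{\mathrm{mot}}_{-\alpha}Z_I^{\mathrm{mot}}\ \le\ \kappa_I(\alpha)\ \le\
 \mult_{s=-\alpha}b_I(s).
\end{equation}
More precisely, for every sufficiently divisible integer $B>0$,
\begin{equation}\label{eq:denominator}
 \prod_\alpha\bigl(1-\LL^{-\alpha B}T^B\bigr)^{\kappa_I(\alpha)}\,
 Z_I^{\mathrm{mot}}(T)\in\Z[\LL^{\pm1}][T].
\end{equation}
Moreover $b_I(s)Z_I^{\mathrm{top}}(s)$ is a polynomial.
\end{maintheorem}

Several unconstrained factors may be merged into $W$. Thus, on
$(\C^q)^{\otimes D}$, the theorem allows arbitrary minors in $D-2$ of the
factors, or minors of size at most $\sqrt q$ in $D-1$ of them. It applies in
particular to prime ideals of varieties of tensors of bounded multilinear
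rank; see Corollary~\ref{cor:subspace}. We do not treat rank conditions on
all factors at once, and we make no claim about the conjecture for general
ideals.

The second inequality in \eqref{eq:main} comes from a criterion valid for
every ideal. Let $G$ be a product of groups $\SL_q(\C)$, possibly trivial.
Let $K\subset G$ be the product of the special unitary groups, and let $dg$
be a nonzero invariant holomorphic top form on $G$. Call a holomorphic
function near $\{0\}\times K\subset\C^e\times G$ \emph{monomial of exponent}
$\beta\in\N^e$ if it equals $z^\beta U(z,g)$, where $U$ is holomorphic and
$U(0,g)$ is a nonzero constant.

\begin{maintheorem}[A multiplicity criterion]\label{thm:criterion}
Let $I\subset\C[x_1,\ldots,x_n]$ be an ideal, with $n=e+\dim G$. Let $\pi$
be a holomorphic map from a neighborhood of $\{0\}\times K$ to $\C^n$.
Suppose that
\[
 \pi^*dx=J\,\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_e}{z_e}\wedge dg
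\]
with $J$ monomial of exponent $\nu$, and that $\pi^*f_0$ is monomial of
exponent $\beta_0$ for some $f_0\in I$. Call $\lambda\in\Z^e$
\emph{realized} if there are $M\ge0$ and $F\in I^M$ with $\pi^*F$ monomial
of exponent $\lambda+M\beta_0$. Let $\sigma\subset\R^e_{\ge0}$ be a rational
polyhedral cone of dimension $k\ge1$, and let $\alpha\in\Q$. Assume that:
\begin{enumerate}
\item[(i)] $\langle\beta,\gamma\rangle\ge\langle\beta_0,\gamma\rangle>0$
whenever $\gamma\in\sigma\setminus\{0\}$ and $z^\beta$ occurs in $\pi^*f$
for some $f\in I$;
\item[(ii)] $\nu-\alpha\beta_0\in\sigma^\perp$;
\item[(iii)] $\sigma^\perp$ is spanned by realized vectors, and each facet
of $\sigma$ equals $\sigma\cap\lambda^\perp$ for a realized $\lambda$.
\end{enumerate}
Then $(s+\alpha)^k$ divides $b_I(s)$.
\end{maintheorem}

The criterion has no nonresonance hypothesis. It gives the multiplicity of
$-\alpha$ itself, even when other roots differ from $-\alpha$ by integers.

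Several ingredients have precedents. Detecting a root by a period over a
compact cycle is the method of Malgrange and Loeser; see
\cite{Loeser,Esterov}. Using generators of the ideal as local coordinates is
the idea behind the homogeneous-map criterion of \cite{CZa}. Exponents in a
toric cohomology ring come from the theory of resonant hypergeometric series
\cite{HLY,Stienstra}. For a single matrix, the stratification of arcs by
elementary divisors is studied in \cite{Docampo}, and its Markov structure
over a local field in \cite{Evans}.

Section~\ref{sec:prelim} fixes conventions, and Section~\ref{sec:criterion}
proves Theorem~\ref{thm:criterion}. Section~\ref{sec:poles} expresses the
zeta function through a Markov chain on $\cS$ and uses finite differences to
cancel the cones that are not admissible. Section~\ref{sec:roots} attaches
to each admissible cone a map $\pi$ as in Theorem~\ref{thm:criterion} and
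finishes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:examples}
treats subspace varieties and exhibits roots of high multiplicity.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Bernstein equation of an ideal}

Let $S=\C[x_1,\ldots,x_n]$, let $\mathcal D$ be its Weyl algebra, and let
$f=(f_0,f_1,\ldots)$ be any finite list of generators of $I\ne0$. The graph
module $S[\partial_t]\delta$ satisfies $t_j\delta=f_j\delta$ and
$\partial_{x_i}\delta=-\sum_j(\partial_{x_i}f_j)\partial_{t_j}\delta$. Put
$s=-\sum_j\partial_{t_j}t_j$. By the definition in \cite{BMS}, whose
unshifted convention we follow, there is a finite relation
\[
 b_I(s)\delta=\sum_{|\zeta|>|\theta|}P_{\theta\zeta}\,\partial_t^\theta t^\zeta\delta,
 \qquad P_{\theta\zeta}\in\mathcal D.
\]
The polynomial $b_I$ does not depend on the generators.

Let $R$ be a finite-dimensional commutative $\C$-algebra. Let $\Phi(t)$ be
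an $R$-valued holomorphic germ at $f(x)$ with
$\sum_jt_j\partial_{t_j}\Phi=\varsigma\Phi$, where $\varsigma\in R$. The map
$h\,\partial_t^\theta\delta\mapsto(-1)^{|\theta|}h\,(\partial^\theta\Phi)(f)$
is $\mathcal D$-linear and sends $s^p\delta$ to $\varsigma^p\Phi(f)$. Hence,
near $x$,
\begin{equation}\label{eq:bernstein}
 b_I(\varsigma)\,\Phi(f)=\sum_{|\zeta|>|\theta|}(-1)^{|\theta|}
 P_{\theta\zeta}\bigl(f^\zeta\,(\partial^\theta\Phi)(f)\bigr).
\end{equation}

\subsection{Products of minors}

Put $I_{j,0}=S$. In characteristic zero one has
$I_{j,p}I_{j,q}\subset I_{j,p+1}I_{j,q-1}$ for $q\ge p+2$; see
\cite[Lemma~10.10]{BV}. Repeated use of this inclusion gives
\begin{equation}\label{eq:balance}
 I_{j,p_1}\cdots I_{j,p_M}\subset I_{j,r}^M
 \qquad\text{whenever }p_1+\cdots+p_M=Mr.
\end{equation}

\subsection{Zeta functions}

We normalize the motivic measure on the arcs of an affine space to have
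total mass one, and set
\[
 Z_I^{\mathrm{mot}}(T)=\sum_{q\ge0}\operatorname{vol}\{\ord I=q\}\,T^q
 \in K_0(\operatorname{Var}_\C)[\LL^{-1}][[T]].
\]
The factor $1-\LL^{-p}T^q$, with $p,q>0$, has \emph{slope} $p/q$. As in
\cite{CZp}, the inequality $\ord^{\mathrm{mot}}_{-\alpha}Z\le k$ means that
$Z$ is a finite sum of polynomials divided by products of such factors, with
at most $k$ factors of slope $\alpha$ in each summand. The formulas for the
two zeta functions on a log resolution show how to recover
$Z_I^{\mathrm{top}}(s)$ from $Z_I^{\mathrm{mot}}(T)$. One applies the virtual
Poincar\'e polynomial, substitutes $T=\LL^{-s}$ with $s>0$, and lets
$\LL\to1$.

\section{A lower bound for root multiplicities}\label{sec:criterion}

We keep the notation of Theorem~\ref{thm:criterion}.

\subsection{Nilpotent exponents}

If $k\ge2$, let $\lambda_1,\ldots,\lambda_p$ be realized vectors cutting out
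the facets of $\sigma$, one for each facet. They are nonnegative on $\sigma$
by (i). If $k=1$, put $p=0$. The set
\[
 \Pi=\{\gamma\in\sigma:\langle\beta_0,\gamma\rangle=1\}
\]
is a rational polytope of dimension $k-1$.

\begin{lemma}\label{lem:toric}
There are a finite-dimensional commutative $\C$-algebra $R$ and nilpotent
elements $\varepsilon_1,\ldots,\varepsilon_p,D\in R$ with the following
properties.
\begin{enumerate}
\item[(a)] $D^{k-1}\ne0$.
\item[(b)] $\sum_i\langle\lambda_i,\gamma\rangle\varepsilon_i
=\langle\beta_0,\gamma\rangle D$ for all $\gamma\in\sigma$.
\item[(c)] If $\prod_{i\in A}\varepsilon_i\ne0$, then the $\lambda_i$ with
$i\in A$ have a common zero on $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=1$ take $R=\C$ and $D=0$. For $k\ge2$, refine the normal fan of $\Pi$
to a simplicial fan with the same rays. Let $R$ be the complex cohomology
ring of the resulting complete toric variety; see \cite[Chapter~5]{Fulton}.
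The linear part of $\lambda_i|_\Pi$ is $c_i$ times the primitive generator
of a ray, with $c_i>0$. Let $\varepsilon_i$ be $1/c_i$ times the class of
the corresponding divisor.

By the linear relations in $R$, the class
$D=\sum_i\langle\lambda_i,\gamma\rangle\varepsilon_i$ is independent of
$\gamma\in\Pi$. This gives (b). It is the class of the nef $\Q$-divisor with
polytope $\Pi$, so its top self-intersection is
$(k-1)!\operatorname{vol}(\Pi)>0$. This gives (a). Divisors with nonzero
product have their rays in one cone of the normal fan. The corresponding
facets then share a vertex, which gives (c).
\end{proof}

\subsection{Integration of the Bernstein equation}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Choose a basis $\lambda_{p+1},\ldots,\lambda_q$ of $\sigma^\perp$ consisting
of realized vectors. Let $F_i\in I^{M_i}$ realize $\lambda_i$ for
$1\le i\le q$. After multiplying by $f_0$, we may assume $M_i\ge1$. Enlarge
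the list of generators so that $F_i=\widetilde F_i(f)$ for a form
$\widetilde F_i\in\C[t]$ of degree $M_i$.

Put $\varsigma=-\alpha-D$, and put $s_i=\varepsilon_i$ for $i\le p$. By (ii)
and Lemma~\ref{lem:toric}(b), the vector
$\nu+\varsigma\beta_0+\sum_{i\le p}s_i\lambda_i$ lies in
$\sigma^\perp\otimes R$. So there are $s_{p+1},\ldots,s_q\in R$ with
\begin{equation}\label{eq:exponents}
 \varsigma\beta_0+\sum_{i=1}^qs_i\lambda_i=-\nu .
\end{equation}
The function
\[
 \Phi(t)=t_0^{\varsigma}\prod_{i=1}^q\bigl(\widetilde F_i(t)/t_0^{M_i}\bigr)^{s_i}
\]
is homogeneous of degree $\varsigma$. The units in $\pi^*f_0$ and
$\pi^*F_i$ have logarithms near $\{0\}\times K$. By \eqref{eq:exponents},
$\pi^*\Phi(f)$ therefore has a single-valued branch $z^{-\nu}U(z,g)$, where
$U(0,g)$ is a constant unit of $R$.

Let $\Gamma$ be the product of $K$ and a small torus
$\{|z_1|=\cdots=|z_e|=\text{const}\}$. The map $\pi$ is a local isomorphism
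near $\Gamma$. Multiply \eqref{eq:bernstein} by $dx$, pull back, and
integrate over $\Gamma$. Integration over the torus extracts the constant
term in $z$, and $\int_Kdg\ne0$. The left side thus gives $b_I(\varsigma)$
times a unit of $R$.

On the right, Stokes' theorem replaces $P_{\theta\zeta}$ by multiplication
by the polynomial $P_{\theta\zeta}^{\mathsf t}(1)$. Expand
$\partial^\theta\Phi$ by the Leibniz rule. Since $|\zeta|>|\theta|$, the
right side becomes an $R$-linear combination of terms
\begin{equation}\label{eq:term}
 \Bigl(\prod_{i\ge1,\ c_i>0}s_i\Bigr)\int_\Gamma\pi^*
 \Bigl(\frac{H}{f_0^{c_0}\prod_{i\ge1}F_i^{c_i}}\,\Phi(f)\,dx\Bigr),
 \qquad H\in I^{\,1+c_0+\sum_{i\ge1}c_iM_i},
\end{equation}
with all $c_i\in\N$. Suppose that the coefficient in \eqref{eq:term} is
nonzero. By Lemma~\ref{lem:toric}(c), there is $\gamma\in\Pi$ with
$\langle\lambda_i,\gamma\rangle=0$ for every $i\ge1$ such that $c_i>0$.

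Give $z^\beta$ the weight $\langle\beta,\gamma\rangle$. All holomorphic
monomials have nonnegative weight. The exponents of $\pi^*f_0$ and of the
$\pi^*F_i$ in the denominator have weights $1$ and $M_i$. By (i), every
monomial in the Laurent expansion of the pulled-back fraction then has
weight at least $1$. The remaining factor $J\,\pi^*\Phi(f)$ is holomorphic.
So there is no constant term, and \eqref{eq:term} vanishes.

We conclude that $b_I(-\alpha-D)=0$ in $R$. Write
$b_I(s)=(s+\alpha)^{k'}b_1(s)$ with $b_1(-\alpha)\ne0$. Since $D$ is
nilpotent, $b_1(-\alpha-D)$ is a unit. Hence $D^{k'}=0$, and $k'\ge k$ by
Lemma~\ref{lem:toric}(a).
\end{proof}

\section{An upper bound for the pole orders}\label{sec:poles}

We return to tensors. Write $[q]=\{1,\ldots,q\}$, and write $x\in X$ as a
family of vectors $x_k\in W$ indexed by the \emph{cells}
$k\in\prod_j[a_j]$. The \emph{state} of $x$ has $j$th entry
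$\operatorname{rank}F_j(x)$ if this rank is less than $\rho_j$, and $a_j$
otherwise.

\subsection{Transverse slices}

For $i\in\cS$ put $J(i)=\{j:i_j<\rho_j\}$ and $[i]=\prod_j[i_j]$. A
\emph{core} of state $i$ is a tensor of state $i$ supported on $[i]$. Cores
exist because $w\ge\rho_j$. Over any field, a tensor becomes a core after a
change of bases.

Fix a core $c$ of state $i$. For $j\in J(i)$ choose $i_j$ independent
columns of $F_j(c)$, the \emph{pivot columns}. Let $E_i$ be the space of
tensors that vanish on $[i]$ and whose $j$th flattening vanishes in the
pivot columns, for each $j\in J(i)$. Outside $[i]$, the conditions for
different $j$ concern different cells, so $\dim E_i=\nu_i$. This is positive
for $i\ne a$. For $y\in E_i$ and $j\in J(i)$, let $M_j(y)$ consist of the
last $a_j-i_j$ rows of $F_j(y)$.

\begin{lemma}\label{lem:slice}
Let $h_j$, for $j\in J(i)$, range over the block matrices
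$\left(\begin{smallmatrix}1&0\\ *&1\end{smallmatrix}\right)$ with first
block of size $i_j$. Let $c'$ range over the cores of state $i$ whose pivot
columns are independent. Then $(h,c',y)\mapsto h(c'+y)$, with $y\in E_i$, is
an open immersion into $X$. On its image, $F_j$ is equivalent to
$1_{i_j}\oplus M_j(y)$, up to zero columns, for $j\in J(i)$. The other
flattenings have rank at least $\rho_j$.
\end{lemma}

\begin{proof}
The restriction of $x=h(c'+y)$ to $[i]$ is $c'$. The lower part of the pivot
columns of $F_j(x)$ is the block $*$ of $h_j$ times their invertible upper
part. These formulas determine $c'$, $h$ and $y$ as regular functions of
$x$, on the open set where the restriction of $x$ to $[i]$ is such a core.
The flattening $F_j(c'+y)$ is block triangular, which gives the second
assertion. The last holds because $c'$ is a subtensor of $x$.
\end{proof}

Define
\[
 P(i,i')=\LL^{-\nu_i}\,\bigl[\{y\in E_i:c+y\text{ has state }i'\}\bigr].
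\]
The state of $c+y$ is determined by the ranks of the $M_j(y)$. Changing the
pivots only relabels variables and columns, so $P(i,i')$ is independent of
the choices. It vanishes unless $i'\ge i$, and
\[
 P(i,i)=\LL^{-\nu_i},\qquad \sum_{i'}P(i,i')=1.
\]
For $i\ne0$ and $J\subset[d]$, let $i^J$ be the state obtained from $i$ by
replacing $i_j$ with $a_j$ for all $j\notin J$.

\begin{lemma}\label{lem:P}
Each $P(i,i')$ lies in $\Z[\LL^{-1}]$. If $i\ne0$, then for every state
$i''$,
\begin{equation}\label{eq:lump}
 \sum_{i':\,(i')^J=i''}P(i,i')=P(i^J,i'').
\end{equation}
\end{lemma}

\begin{proof}
For $b\in\N^{J(i)}$, let $E(b)$ be the space constructed like $E_i$ with
$b_j$ in place of $a_j-i_j$. Let $E(b)^\circ$ be the locus where each $M_j$
has rank $b_j$. The locus in $E(b)$ with ranks $q_j$ maps to
$\prod_j\operatorname{Gr}(q_j,b_j)$ by taking column spaces. This map is
Zariski locally trivial with fiber $E(q)^\circ$. Thus
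\[
 \LL^{\dim E(b)}=\sum_{q\le b}[E(q)^\circ]\prod_j[\operatorname{Gr}(q_j,b_j)].
\]
By induction on $b$, every rank locus has class a polynomial in $\LL$. Its
degree is at most the dimension, which proves the first assertion.

Forgetting the entries in $[i^J]$ is a linear surjection $E_i\to E_{i^J}$.
It does not change $M_j$ for $j\in J\cap J(i)$. This proves \eqref{eq:lump}.
\end{proof}

\subsection{The Markov chain of an arc}

Let $x$ be an arc in $X$, with parameter $t$. For $q\ge0$, count the
elementary divisors of $F_j(x)$ of order at most $q$. Let $\mu(q)_j$ be this
number if it is less than $\rho_j$, and $a_j$ otherwise. Then
$\mu(0)\le\mu(1)\le\cdots$ are states, and
\begin{equation}\label{eq:ord}
 \ord_xI_u=\sum_{q\ge0}N_{\mu(q),u}\qquad(u\in\cU).
\end{equation}

\begin{proposition}\label{prop:markov}
The set of arcs $y$ in $E_i$ for which $c+y$ has prescribed states
$\mu(0),\ldots,\mu(q)$ has measure
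\[
 P(i,\mu(0))\,P(\mu(0),\mu(1))\cdots P(\mu(q-1),\mu(q)).
\]
In particular this applies to $E_0=X$.
\end{proposition}

\begin{proof}
We use induction on $q$, for all $i$ at once. The case $q=0$ is the
definition of $P$. Let $\bar y$ be a point of the scheme $E_i$ such that
$c+\bar y$ has state $i'=\mu(0)$. Over the residue field of $\bar y$, change
bases so that $c+\bar y$ is a core.

Lemma~\ref{lem:slice}, applied to $i$ and to $i'$, gives two descriptions of
the arcs in $X$ centered at $c+\bar y$. Up to smooth factors that do not
affect the states, they are the arcs in $E_i$ centered at $\bar y$. They are
also the arcs $ty'$, with $y'$ an arbitrary arc in $E_{i'}$. Passing from
$ty'$ to $y'$ shifts the sequence of states by one. By induction, the
condition on $\mu(1),\ldots,\mu(q)$ has relative measure
$P(\mu(0),\mu(1))\cdots P(\mu(q-1),\mu(q))$ above $\bar y$. These
identifications spread out over a finite partition of the locus of such
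$\bar y$, and the formula follows.
\end{proof}

By \eqref{eq:ord}, the condition $\ord I=q$ depends only on
$\mu(0),\ldots,\mu(q)$. Hence
\begin{equation}\label{eq:tate}
 Z_I^{\mathrm{mot}}(T)\in\Z[\LL^{\pm1}][[T]],
\end{equation}
and we may compute with coefficients in $\Z((\LL^{-1}))$.

Introduce variables $\mathbf T=(T_u)_{u\in\cU}$ and put
$z_i=\LL^{-\nu_i}\mathbf T^{N_i}$. Let $Y_i$ be the integral of
$\prod_uT_u^{\ord I_u}$ over the arcs of $c+E_i$. Arcs that never reach the
state $a$ have measure zero, since $\nu_i>0$ for $i\ne a$.
Proposition~\ref{prop:markov} gives
\begin{equation}\label{eq:recursion}
 Y_a=1,\qquad Y_i=\sum_{i'\ge i}P(i,i')\,\mathbf T^{N_{i'}}\,Y_{i'}.
\end{equation}
The series $Z_I^{\mathrm{mot}}(T)$ is the image of $Y_0$ under the linear
substitution
\begin{equation}\label{eq:subst}
 \mathbf T^\ell\longmapsto T^{\min_{m\in\cM}\langle m,\ell\rangle}.
\end{equation}
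All sums here and below converge $\LL^{-1}$-adically.

\subsection{Cancellation by finite differences}

\begin{proposition}\label{prop:difference}
The series $Y_0$ is a $\Z[\LL^{\pm1}][\mathbf T]$-linear combination of
fractions
\begin{equation}\label{eq:fraction}
 \frac{\prod_{u\in A}(T_u-1)}{\prod_{\mu\in C}(1-z_\mu)},
\end{equation}
where $C\subset\cS\setminus\{a\}$ is a chain and $A$ covers $C$.
\end{proposition}

\begin{proof}
For $i\ne0$ and $J\subset[d]$, put
\[
 D_{i,J}=\sum_{J'\subset J}(-1)^{|J\setminus J'|}Y_{i^{J'}},\qquad D_i=D_{i,J(i)}.
\]
Then $D_{i,J}=D_{i^J}$ if $J\subset J(i)$, and $D_{i,J}=0$ otherwise.
Inversion gives $Y_{i^{J'}}=\sum_{J\subset J'}D_{i,J}$.

Let $y_j(i)=\prod_rT_{j,r}^{N_{i,(j,r)}}$. Equations \eqref{eq:lump} and
\eqref{eq:recursion} give
\[
 Y_{i^{J'}}=\sum_{i'\ge i}P(i,i')\prod_{j\in J'}y_j(i')\;Y_{(i')^{J'}}.
\]
Take the alternating sum over $J'\subset J(i)$ and insert the inversion
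formula. The result is
\begin{equation}\label{eq:D}
 D_i=\sum_{i'\ge i}\ \sum_{J\subset J(i')}P(i,i')
 \prod_{j\in J}y_j(i')\prod_{j\in J(i)\setminus J}\bigl(y_j(i')-1\bigr)\;D_{(i')^J}.
\end{equation}

We claim that $D_i$ is a combination of fractions \eqref{eq:fraction} in
which $A$ covers $C$ and $C$ has least element $i$. For $i=a$ we take $C$
empty, and $D_a=1$. For $i\ne a$ use descending induction. The term of
\eqref{eq:D} with $i'=i$ and $J=J(i)$ is $z_iD_i$. In every other term the
state $i''=(i')^J$ is strictly larger than $i$. Solving for $D_i$ therefore
adds $i$ to the chains that occur in $D_{i''}$.

It remains to cover $i$. For $j\in J$, the numerator already contains some
$T_{j,r}-1$ with $r>i''_j\ge i_j$. For $j\in J(i)\setminus J$, the factor
$y_j(i')-1$ lies in the ideal generated by the $T_{j,r}-1$ with $r>i_j$.
This proves the claim.

Finally, $(1-z_0)Y_0=\sum_{i\ne0}P(0,i)\mathbf T^{N_i}\sum_{J\subset J(i)}D_{i^J}$,
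and the state $0$ imposes no covering condition.
\end{proof}

\subsection{Summation over cones}

\begin{proposition}\label{prop:upper}
Formula \eqref{eq:denominator} holds.
\end{proposition}

\begin{proof}
Apply \eqref{eq:subst} to a monomial $\mathbf T^\ell$ times a fraction
\eqref{eq:fraction}. This gives
\begin{equation}\label{eq:sum}
 \sum_{\gamma\in\N^C}\LL^{-\nu(\gamma)}\sum_{\eta\in\{0,1\}^A}(-1)^{|A|-|\eta|}\,
 T^{\min_m\langle m,\,\ell+\eta+N(\gamma)\rangle}.
\end{equation}
Choose an integer $c$ larger than all $|\langle m-m',\ell+\eta\rangle|$. For
$\gamma\in\N^C$ put $c_m=\langle m,N(\gamma)\rangle-\varphi(\gamma)$ and
$\cM'=\{m:c_m\le c\}$. Partition $\N^C$ according to the set $\cM'$ and the
values $c_m$ for $m\in\cM'$. There are finitely many parts. Each consists of
the lattice points of a rational polyhedron on which $\varphi$ is linear,
with recession cone
\[
 \sigma'=\{\gamma\ge0:\langle m,N(\gamma)\rangle=\varphi(\gamma)\text{ for all }m\in\cM'\}.
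\]

On such a part, the exponent of $T$ in \eqref{eq:sum} is
$\varphi(\gamma)+\min_{m\in\cM'}(c_m+\langle m,\ell+\eta\rangle)$. If some
$u\in A$ has $m_u=0$ for all $m\in\cM'$, this does not depend on $\eta_u$,
and the inner sum is zero. Otherwise every nonzero face of $\sigma'$ is an
admissible cone for the subchain of $C$ on which it is supported. The inner
sum is then $T^{\varphi(\gamma)}$ times a fixed polynomial.

The lattice points of the polyhedron span a finitely generated
$\Z^C$-graded module over $\C[\sigma'\cap\Z^C]$. A graded prime filtration
writes them as a finite disjoint union of translates of sets $F\cap\Z^C$,
with $F$ a face of $\sigma'$. In the relative interior of each nonzero face
$F$ choose a lattice point $\gamma_F$, and use these points to subdivide
$\sigma'$ barycentrically. The contribution of the part becomes a sum of
polynomials divided by products
\begin{equation}\label{eq:flag}
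 \prod_{F}\bigl(1-\LL^{-\nu(\gamma_F)}T^{\varphi(\gamma_F)}\bigr),
\end{equation}
each taken over a flag of faces. Factors with $\varphi(\gamma_F)=0$ are
units of $\Q(\LL)$. So $Z_I^{\mathrm{mot}}$ is a rational function over
$\Q(\LL)$, and its poles are zeros of such binomials.

Fix $\alpha$. We may choose the $\gamma_F$ so that
$\nu(\gamma_F)=\alpha\varphi(\gamma_F)$ only when $\nu=\alpha\varphi$ on all
of $F$. Such faces have dimension at most $\kappa_I(\alpha)$. Hence at most
$\kappa_I(\alpha)$ factors in \eqref{eq:flag} have slope $\alpha$. In
$\Q(\LL)[T]$ the binomials are squarefree, and those of different slopes are
coprime. Applying this to each $\alpha$ shows that the left side of
\eqref{eq:denominator} lies in $\Q(\LL)[T]$ for sufficiently divisible $B$.
Its coefficients lie in $\Z[\LL^{\pm1}]$ by \eqref{eq:tate}.
\end{proof}

\section{Roots from admissible cones}\label{sec:roots}

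Fix a chain $C=\{\mu^1<\cdots<\mu^c\}$ and an admissible cone
$\sigma\subset\R^c_{\ge0}$ on which $\nu=\alpha\varphi$. Put $\mu^0=0$ and
$\mu^{c+1}=a$. For any pair $u=(j,r)$ with $0\le r\le a_j$, let
$N^u\in\N^c$ have $l$th entry $\max(r-\mu^l_j,0)$. For $m\in\cM$ put
$N^m=\sum_um_uN^u$. We regard $\nu$ as the vector $(\nu_{\mu^l})_{l=1}^c$.

Fix $m_0\in\cM_\sigma$ and put $\beta_0=N^{m_0}$. The cone $\sigma$ meets
the open orthant, so
\begin{equation}\label{eq:perp}
 \sigma^\perp=\operatorname{span}\{N^m-\beta_0:m\in\cM_\sigma\}.
\end{equation}
Since $\nu-\alpha\beta_0\in\sigma^\perp$, there are real numbers $s_u$ with
\begin{equation}\label{eq:balanced}
 \nu_\mu=\sum_{u\text{ active}}s_uN_{\mu,u}\qquad(\mu\in C\cup\{a\}).
\end{equation}

A mode $j$ is \emph{inactive} if no pair $(j,r)$ is active. By
admissibility, $\mu_j=a_j$ for such $j$ and all nonzero $\mu\in C$. We absorb
the inactive modes into $W$. This preserves \eqref{eq:range} and the formula
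\eqref{eq:data} for $\nu_\mu$ on $C\cup\{a\}$. From now on the word ``mode''
refers to the remaining modes, unless stated otherwise.

Let $r_j$ be the largest $r$ with $(j,r)$ active. Admissibility gives
\begin{equation}\label{eq:rj}
 \mu_j^l<a_j\ \Longrightarrow\ \mu_j^l<r_j .
\end{equation}

\subsection{Levels and the chart}

An index $p\in[a_j]$ has \emph{level} $l$ if $\mu^l_j<p\le\mu^{l+1}_j$. The
level $\lev k$ of a cell is the largest level of its indices. Each of the
levels $1,\ldots,c$ occurs in some mode, and level $0$ occurs exactly when
$\mu^1\ne0$. The lowest level that occurs is the level of the index $1$ in
every mode. By \eqref{eq:rj}, the index $r_j$ lies in the highest level of
mode $j$.

A size $r$ is \emph{interior} to level $l$ of mode $j$ if
$\mu^l_j<r<\mu^{l+1}_j$. A level $l\ge1$ is \emph{special} if it occurs in
exactly one mode $j$, and no active pair $(j,r)$ has $r$ interior to it. Put
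$b_j=\min(a_j,\rho_j+1)$, so that $b_j\le w$. A pair $(j,r)$ with
$0\le r\le b_j$ is \emph{plain} if $r$ is not interior to a special level.
Active pairs are plain.

For $v\in X$, let $P_j(v)$ be the $a_j\times b_j$ submatrix of $F_j(v)$
whose $p$th row consists of the first $b_j$ coordinates of
$v_{(1,\ldots,p,\ldots,1)}$, with $p$ in position $j$. Let
$\Delta_{j,r}\in I_{j,r}$ be its leading $r\times r$ minor. Let $Y$ be the
variety of pairs $(h,v)$ satisfying the following conditions.
\begin{itemize}
\item $h=(h_j)$, where $h_j$ is an $a_j\times a_j$ matrix, and the entry
$(p,p')$ of $h_j-1$ vanishes unless $\lev p'<\lev p$.
\item The entry $(p,p')$ of $P_j(v)$ vanishes if $\lev p'<\lev p$, and
$\Delta_u(v)\ne0$ for every plain $u$.
\item For each $l\ge1$, and one chosen mode $j$ in which $l$ occurs, the
diagonal block of $P_j(v)$ on the indices of level $l$ in $[r_j]$ has
determinant $1$.
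\end{itemize}
The last condition fixes the scale of the vectors of each level $l\ge1$, and
$Y$ is smooth.

For a special level $l$, with mode $j$, put $q_l=\mu_j^{l+1}-\mu_j^l$. Let
$\SL_{q_l}$ act on the $j$th index of the vectors $v_k$ with $\lev k=l$,
fixing $h$ and all other vectors. The product $G$ of these groups acts
freely on $Y$ and fixes $\Delta_u(v)$ for each plain $u$.

Put $t_l=\tau_1\cdots\tau_l$ and $t_0=1$, and define
\[
 \pi:\C^c\times Y\longrightarrow X,\qquad
 \pi(\tau,h,v)=\Bigl(\bigotimes_jh_j\Bigr)\bigl(t_{\lev k}\,v_k\bigr)_k .
\]
Let $D_j$ be the diagonal matrix with entries $t_{\lev p}$, for
$p\in[a_j]$. Let $\bar F_j$ be the matrix $F_j(v)$ with $v_k$ replaced by
zero whenever $\lev k_j<\lev k$. Let $B_j$ be obtained from $\bar F_j$ by
letting the $h_{j'}$, for $j'\ne j$, act on the columns.

\begin{lemma}\label{lem:chart}
\begin{enumerate}
\item[(a)] One has $\pi^*dx=\tau^\nu\,\frac{d\tau_1}{\tau_1}\wedge\cdots\wedge
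\frac{d\tau_c}{\tau_c}\wedge\omega_Y$, where $\omega_Y$ is a nowhere
vanishing $G$-invariant top form on $Y$.
\item[(b)] One has $\pi^*I_u\subset(\tau^{N^u})$ for all $u$, including the
pairs of inactive modes. For plain $u$, one has
$\pi^*\Delta_u=\tau^{N^u}\Delta_u(v)$.
\item[(c)] For $u=(j,r)$, the value of $\tau^{-N^u}\bigwedge^r\pi^*F_j$ at
$\tau=0$ is
\begin{equation}\label{eq:leading}
 \sum_Q\ \bigwedge_{p\in Q}(\text{column $p$ of }h_j)\ \otimes\
 \bigwedge_{p\in Q}(\text{row $p$ of }B_j),
\end{equation}
where $Q$ ranges over the $r$-subsets of $[a_j]$ with the same multiset of
levels as $[r]$. For plain $u$ it is $G$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\pi=h\,x'$, with $x'_k=t_{\lev k}v_k$. Then
$\pi^*P_j=h_jP_j(x')=h_jD_jP_j(v)$ is a block LU decomposition. The entries
required to vanish in $x'$ correspond to the free entries of the $h_j$. On
these entries the differential of $h\,x'$, translated by $h^{-1}$, is
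$h_j^{-1}dh_j\,P_j(x')$. So the Jacobian of $(h,x')\mapsto hx'$ is, up to
sign, the product over $j$ and $l$ of the determinants of the diagonal
blocks of level $l$ of $P_j(x')$, raised to the powers $a_j-\mu_j^{l+1}$.

Put $q_{j,l}=\mu_j^{l+1}-\mu_j^l$. The tensor $x'$ has
$w(\prod_j\mu_j^{l+1}-\prod_j\mu_j^l)-\sum_jq_{j,l}\mu_j^l$ free entries of
level $l$. The exponent of $t_l$ in front of $dt_l/t_l$ is therefore
\[
 w\Bigl(\prod_j\mu_j^{l+1}-\prod_j\mu_j^l\Bigr)
 +\sum_jq_{j,l}\bigl(a_j-\mu_j^{l+1}-\mu_j^l\bigr)=\nu_{\mu^l}-\nu_{\mu^{l+1}}.
\]
Summing over the levels $\ge l$ gives the exponent $\nu_{\mu^l}$ of
$\tau_l$. The remaining factor $\omega_Y$ is the product of a constant, the
block determinants, $dh$, and the Gelfand--Leray form of the normalizing
equations. All of these are $G$-invariant. This proves (a).

We have $\pi^*F_j=h_jD_j(B_j+O(\tau))$. Together with the formula for
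$\pi^*P_j$, this gives (b) and \eqref{eq:leading}. For an inactive mode,
$N^u=0$ unless $\mu^1=0$. In that case $N^u=(r,0,\ldots,0)$, and $\pi$ is
divisible by $\tau_1$.

The factor $\SL_{q_l}$ of a special level of mode $j$ acts on the rows of
level $l$ of $B_j$, and it fixes $B_{j'}$ for $j'\ne j$. For plain $u$, each
$Q$ contains all of these rows or none. This gives the invariance.
\end{proof}

\subsection{Functions on the blow-up}

Call a plain pair $u$ \emph{accessible} if there are $M\ge0$ and a product
$\Theta$ of minors $\Delta_{u'}$, with $u'$ plain, such that
\[
 \Theta\,I_u\subset I^M
 \quad\text{and the $\tau$-exponent of $\pi^*(\Theta\Delta_u)$ lies in }
 M\beta_0+\sigma^\perp .
\]
An \emph{accessible ratio} is a function $f/\Delta_u$ with $u$ accessible
and $f\in I_u$. By Lemma~\ref{lem:chart}, its pullback is regular on
$\C^c\times Y$, and its restriction to $\tau=0$ is $G$-invariant.

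\begin{lemma}\label{lem:access}
\begin{enumerate}
\item[(a)] Active pairs are accessible. So are the pairs $(j,r)$ with
$r\le\min(\mu_j^1,b_j)$. In particular, polynomials on $X$ are accessible
ratios.
\item[(b)] If $(j,r)$ is active and $r$ is interior to level $l$, then
$(j,r')$ is accessible for $\mu_j^l\le r'\le\min(\mu_j^{l+1},b_j)$.
\item[(c)] If $l\ge2$ and the levels $l-1$ and $l$ occur only in mode $j$,
then $(j,\mu_j^l)$ is accessible.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m\in\cM_\sigma$ put $\Delta^m=\prod_u\Delta_u^{m_u}$. If $m_u>0$, take
$\Theta=\Delta^m/\Delta_u$ and $M=1$. If $r\le\mu_j^1$, take $\Theta=1$ and
$M=0$. This proves (a).

For (b), let $r''=r+1$ if $r'<r$, and $r''=r-1$ if $r'>r$. The level $l$ is
not special, so $(j,r')$ and $(j,r'')$ are plain. With $p=|r-r'|$,
formula \eqref{eq:balance} gives $I_{j,r'}I_{j,r''}^p\subset I_{j,r}^{p+1}$.
The vector $N^{(j,\cdot)}$ is an affine function of the size on
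$[\mu_j^l,\mu_j^{l+1}]$, so the exponents on the two sides agree. If $\Theta$
works for $(j,r)$, then $\Theta^{p+1}\Delta_{j,r''}^p$ works for $(j,r')$.

In (c), the states $\mu^{l-1}<\mu^l<\mu^{l+1}$ lie in $C\cup\{a\}$ and
differ only in the $j$th entry. By \eqref{eq:data}, $\nu_i$ is a strictly
convex function of $i_j$. So the right side of \eqref{eq:balanced} is not
affine on $[\mu_j^{l-1},\mu_j^{l+1}]$, and some active pair $(j,r)$ has
$\mu_j^{l-1}<r<\mu_j^{l+1}$. Now apply (a) or (b).
\end{proof}

\subsection{The fibers of the accessible ratios}

For modes $j\ne j'$, the \emph{$(j,j')$-face} consists of the cells with
$k_j\le r_j$, $k_{j'}\le r_{j'}$, and all other indices equal to $1$. For
general $v$ satisfying the vanishing conditions, the $r_jr_{j'}$ vectors
$v_k$ of a face are linearly independent. Indeed, $r_jr_{j'}\le w$. For
$p\ge1$, at most $\max(r_j-p,0)+\max(r_{j'}-p,0)$ of these vectors are
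required to have their first $p$ coordinates zero. When this number is
positive, it is at most $r_jr_{j'}-p\le w-p$. So independent vectors can be
chosen one at a time, starting with the most constrained.

Fix a general point $y_0=(1,v)$ of $Y\cap\{h=1\}$. The open conditions that
we use are invariant under rescaling the levels, so they are compatible with
the normalization.

\begin{proposition}\label{prop:rigid}
The differentials at $y_0$ of the accessible ratios, restricted to
$\{0\}\times Y$, have common kernel $T_{y_0}(Gy_0)$.
\end{proposition}

\begin{proof}
The restrictions are $G$-invariant. Conversely, let $(\dot h,\dot v)$ lie in
the common kernel. For every accessible $u$, the tensor \eqref{eq:leading}
is then stationary up to a scalar.

\emph{Step 1. Each mode separately.} We claim that $\dot B_j=\xi_jB_j$ for a
matrix $\xi_j$ with $\xi_j(p,p')=0$ whenever $\lev p'<\lev p$.

If $r_j=a_j$, then \eqref{eq:leading} determines the row space of $B_j$,
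which gives $\xi_j$. If $r_j<a_j$, then $r_j$ is interior to the highest
level $l$ of mode $j$. Put $p_0=\mu_j^l$. By Lemma~\ref{lem:access}(b), the
sizes $p_0$ and $p_0+1$ are accessible. The first shows that the span of the
first $p_0$ columns of $h_j$, and the span of the first $p_0$ rows of $B_j$,
are stationary. The second shows that the other rows of $B_j$ are stationary
modulo these rows, up to a common scalar.

In both cases triangularity follows from the submatrix $P_j(v)$ of $B_j$.
In its first $\mu_j^l$ columns, the rows of level at least $l$ vanish
identically and the remaining rows are independent. When $r_j<a_j$, we also
find that $\xi_j$ may be taken scalar on the highest level, and that neither
$\xi_j$ nor $\dot h_j$ has an entry joining that level to another one.

More generally, if $(j,r)$ is accessible and $r=\mu_j^l$ for some $l$, then
\eqref{eq:leading} has a single term. It gives
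\begin{equation}\label{eq:cut}
 \dot h_j(p',p)=\xi_j(p,p')=0\qquad(p\le r<p').
\end{equation}

\emph{Step 2. Two modes.} Write $v_{pq}$ for the vectors of the
$(j,j')$-face. Put $\bar v_{pq}=v_{pq}$ if $\lev p\ge\lev q$, and
$\bar v_{pq}=0$ otherwise. On this face the equation $\dot B_j=\xi_jB_j$
reads
\begin{equation}\label{eq:face}
 \dot{\bar v}_{pq}=\sum_{p'}\xi_j(p,p')\,\bar v_{p'q}
 -\sum_{q'}\dot h_{j'}(q,q')\,\bar v_{pq'}.
\end{equation}
By Step 1, only vectors of the face occur on the right, and these are
independent. If $\lev p<\lev q$, the left side is zero. Hence
\[
 \xi_j(p,p')=0\quad(\lev p'\ge\lev q),\qquad
 \dot h_{j'}(q,q')=0\quad(\lev q'\le\lev p).
\]
If $\lev p=\lev q$, then \eqref{eq:face} and its counterpart for mode $j'$
are two expressions for $\dot v_{pq}$. Comparing them gives
\[
 \xi_j(p,p')=\dot h_j(p,p')=0\quad(p'\ne p),\qquad \xi_j(p,p)=\xi_{j'}(q,q).
\]

\emph{Step 3. Entries joining different levels.} Let $p,p'$ be indices of
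mode $j$ with $\lev p<\lev p'$. We show that
$\xi_j(p,p')=\dot h_j(p',p)=0$. By Step 1 we may assume $p'\le r_j$. If
another mode $j'$ has a level in the interval $[\lev p,\lev p']$, then that
level occurs in $[r_{j'}]$, and Step 2 gives both vanishings. Otherwise the
levels $l-1=\lev p$ and $l$ occur only in mode $j$. The pair $(j,\mu_j^l)$
is then accessible, by Lemma~\ref{lem:access}(c) if $l\ge2$ and by
Lemma~\ref{lem:access}(a) if $l=1$. So \eqref{eq:cut} applies.

\emph{Step 4. Diagonal blocks.} Now $\dot h=0$ and each $\xi_j$ is block
diagonal. On a level that occurs in several modes, all blocks equal one
scalar, by Steps 1 and 2. Suppose that $l\ge1$ occurs only in mode $j$ and
is not special. Then $(j,\mu_j^l+1)$ is accessible by
Lemma~\ref{lem:access}(b), and \eqref{eq:leading} shows that the block is
scalar.

Each $v_k$ occurs in some $\bar F_j$. So $\dot v$ is a scalar multiple of
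$v$ on each nonspecial level $l\ge1$, and on a special level it is given by
an element of $\mathfrak{gl}_{q_l}$. The normalizing equations force the
scalars and the traces to vanish. On level $0$, the entries of $v$ are
coordinates of $\pi(0,h,v)$, so $\dot v=0$ there. Thus $(\dot h,\dot v)$ is
tangent to the orbit.
\end{proof}

Put $e=c+\dim Y-\dim G$, and put $z_l=\tau_l$ for $l\le c$. By
Proposition~\ref{prop:rigid}, we can choose pulled-back accessible ratios
$z_{c+1},\ldots,z_e$ that vanish at $(0,y_0)$ and have independent
differentials along $Y$. A local transversal to the orbit identifies a
neighborhood of $Ky_0$ in $Y$ with a product, and so defines a $G$-valued
coordinate $g$. The $z_i$ are $G$-invariant on $\tau=0$. It follows that
$(z,g)$ is a coordinate system near $\{0\}\times Ky_0$, in which $z=0$ is
the orbit.

In these coordinates, $\tau^\beta$ times a $G$-invariant function on $Y$
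that is nonzero at $y_0$ is monomial of exponent $(\beta,0)$. This applies
to $\pi^*\Delta_u$ for plain $u$. By Lemma~\ref{lem:chart}(a), the Jacobian
factor of Theorem~\ref{thm:criterion} is monomial of exponent
$(\nu,1,\ldots,1)$. We take $f_0=\Delta^{m_0}$, and we regard $\R^c$ as
$\R^c\times\{0\}\subset\R^e$.

Clearing denominators with the polynomials $\Theta\Delta_u$ gives the
following rule.
\begin{quote}
$(*)$\quad If a polynomial in accessible ratios pulls back to a monomial
function of exponent $\lambda$, then some realized vector is congruent to
$\lambda$ modulo the space \eqref{eq:perp}.
\end{quote}

\subsection{The facets}

Each facet of $\sigma$ is cut out by an equation $\gamma_l=0$, or by an
equation $\langle N^m-\beta_0,\gamma\rangle=0$ with $m\in\cM$.

\begin{lemma}\label{lem:gap}
For $1\le l\le c$, some polynomial in accessible ratios pulls back to a
positive power of $\tau_l$ times a $G$-invariant function on $Y$ that is
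nonzero at $y_0$.
\end{lemma}

\begin{proof}
For $l=1$, take a mode $j$ in which level $1$ occurs, and use the polynomial
$\Delta_{j,r}$ with $r=\min(\mu_j^2,r_j)$.

Let $l\ge2$. Suppose first that the levels $l-1$ and $l$ occur only in mode
$j$. Put $p=\mu_j^l$, $q=p-\mu_j^{l-1}$, and $q'=\min(\mu_j^{l+1},r_j)-p$.
By \eqref{eq:balance} and Lemma~\ref{lem:access}(c), the function
\[
 \Delta_{j,p-q}^{q'}\,\Delta_{j,p+q'}^{q}\big/\Delta_{j,p}^{q+q'}
\]
is a polynomial in accessible ratios. Its pullback has the required form,
with the power $\tau_l^{qq'}$.

In the remaining case there are modes $j\ne j'$ such that level $l-1$ occurs
in $j$ and level $l$ occurs in $j'$. Multiply the first $r_j$ rows of
$F_j(x)$ on the left by the inverse of the leading $r_j\times r_j$ block of
$P_j(x)$. This gives vectors $R^j_k\in W$ indexed by the cells of the
$(j,j')$-face. By Cramer's rule, their coordinates are accessible ratios.
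Define $R^{j'}_k$ in the same way. On the face, with all matrices truncated
accordingly,
\[
 \pi^*R^j=\bigl(P_j(v)^{-1}D_j^{-1}\otimes h_{j'}\bigr)\bigl(t_{\lev k}v_k\bigr)_k,
\]
and symmetrically for $R^{j'}$.

Let $\Omega$ be the set of cells $(p,q)$ of the face with
\[
 \lev p\ge\lev q\qquad\text{or}\qquad(\lev p,\lev q)=(l-1,l).
\]
It is a union of blocks of levels, and it is stable under raising $\lev p$
and lowering $\lev q$. The matrix $P_j(v)^{-1}$ is block upper triangular,
and $h_{j'}$ is block lower unitriangular. So the vectors $\pi^*R^j_k$, for
$k\in\Omega$, arise from the vectors $(t_{\lev k}/t_{\lev p})v_k$, for
$k=(p,q)\in\Omega$, by a block triangular transformation. Its determinant is
a Laurent monomial in the $\Delta_u(v)$ with $u$ plain. The symmetric
statement holds for $R^{j'}$ on the complement of $\Omega$.

The ratios of the $t$'s that occur are all $1$, except on the block
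$(l-1,l)$, where they equal $\tau_l$. Choose $r_jr_{j'}$ coordinates of $W$
in which the determinant $\det(v_k)$ of the face is nonzero at $y_0$. In
these coordinates, take the determinant of the vectors $R^j_k$ for
$k\in\Omega$ and $R^{j'}_k$ for $k\notin\Omega$. It pulls back to a positive
power of $\tau_l$, times $\det(v_k)$, times a Laurent monomial in plain
minors. The indices of a special level of mode $j$ all lie in $[r_j]$, and
likewise for $j'$. So $G$ acts on the vectors of the face with determinant
one, and $\det(v_k)$ is $G$-invariant.
\end{proof}

\begin{lemma}\label{lem:wall}
For every $m\in\cM$, a positive multiple of $N^m-\beta_0$ is realized.
\end{lemma}

\begin{proof}
It suffices to find, for each $u=(j,r)\in\cU$, an integer $M\ge1$ and an
element of $I_u^M$ whose pullback is monomial of exponent $MN^u$. Products
of powers of these elements then give the assertion. Here inactive modes
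must be included.

If $u$ is plain, take $\Delta_u$. If $r$ is interior to a special level $l$,
put $p=\mu_j^l$ and $p'=\mu_j^{l+1}$. Take
$\Delta_{j,p}^{p'-r}\Delta_{j,p'}^{r-p}$, which lies in $I_u^{p'-p}$ by
\eqref{eq:balance}.

Let $j$ be inactive, and choose a mode $j'$ that is not. If the lowest level
is special, let $q$ be its number of indices, so that $q\le r_{j'}$.
Otherwise let $q=1$. In the original format, consider the $qr$ vectors $x_k$
with $k_j\le r$, $k_{j'}\le q$, and all other indices equal to $1$. By
\eqref{eq:range} we have $qr\le w$. The determinant of their first $qr$
coordinates lies in $I_u^q$, by Laplace expansion. These cells belong to the
lowest level. So the determinant pulls back to $\tau^{qN^u}$ times the same
determinant of $v$, which is $G$-invariant and nonzero at the general point
$y_0$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
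We check the hypotheses of Theorem~\ref{thm:criterion} for the map $\pi$ and
the cone $\sigma\subset\R^e$. By Lemma~\ref{lem:chart}(b), $\pi^*I$ is
contained in the ideal generated by the $\tau^{N^m}$ with $m\in\cM$. For
nonzero $\gamma\in\sigma$,
\[
 \langle N^m,\gamma\rangle\ge\varphi(\gamma)=\langle\beta_0,\gamma\rangle
 =\nu(\gamma)/\alpha>0.
\]
This gives (i) and (ii).

The annihilator of $\sigma$ in $\R^e$ is spanned by the vectors in
\eqref{eq:perp} and the last $e-c$ unit vectors. The former are realized by
the polynomials $\Delta^m$. By $(*)$, the latter are realized modulo the
former. Lemma~\ref{lem:gap} together with $(*)$, and Lemma~\ref{lem:wall},
give a realized vector for each facet. This proves (iii). Hence
$\mult_{s=-\alpha}b_I(s)\ge\dim\sigma$, which is the second inequality in
\eqref{eq:main}.

Proposition~\ref{prop:upper} gives \eqref{eq:denominator}, and with it the
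first inequality.

For the last assertion, put $\LL=\exp\epsilon$ and $T=\exp(-s\epsilon)$ in
\eqref{eq:denominator}, and let $\kappa=\sum_\alpha\kappa_I(\alpha)$. The
polynomial in \eqref{eq:denominator} becomes a power series in $\epsilon$
with coefficients in $\Q[s]$. Divide by $(B\epsilon)^\kappa$ and let
$\epsilon\to0$. This shows that
\[
 \prod_\alpha(s+\alpha)^{\kappa_I(\alpha)}\,Z_I^{\mathrm{top}}(s)\in\Q[s].
\]
The product divides $b_I(s)$ by \eqref{eq:main}.
\end{proof}

\section{Subspace varieties and multiple roots}\label{sec:examples}

\subsection{Subspace varieties}

\begin{corollary}\label{cor:subspace}
Assume \eqref{eq:range}. The strong motivic monodromy conjecture holds, with
multiplicities, for the prime ideal of the subspace variety
\[
 \{x\in X:\operatorname{rank}F_j(x)<\rho_j\text{ for }1\le j\le d\}.
\]
\end{corollary}

\begin{proof}
By \cite[Theorem~3.1]{LW}, this ideal is $\sum_jI_{j,\rho_j}$. Apply
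Theorem~\ref{thm:main}.
\end{proof}

For example, take $X=\C^3\otimes\C^3\otimes\C^9$ and $I=I_{1,3}+I_{2,3}$.
The admissible rays supported on one state come from $0$, $(1,1)$ and
$(2,2)$, and have slopes $27$, $34$ and $41$. The only other admissible rays
come from the chain $(1,2)<(3,2)$ and its transpose. They have slope
$(59+25)/2=42$. Thus
\[
 (s+27)(s+34)(s+41)(s+42)
\]
divides $b_I(s)$ and clears all poles of $Z_I^{\mathrm{top}}(s)$. The rank
stratum $(1,2)$ has $\nu/\varphi=59$, but its ray is not admissible, and
$-59$ is not a pole.

\subsection{Roots of high multiplicity}

\begin{corollary}
Assume \eqref{eq:range} with $\rho_j=a_j\ge2$ for all $j$. Put
$c_j=wa_1\cdots a_{j-1}-a_j+1$ and
\[
 I=\prod_{j=1}^d\Bigl(I_{j,a_j}^{c_j}\prod_{r=2}^{a_j-1}I_{j,r}^2\Bigr).
\]
Then $-1$ is a root of $b_I(s)$ of multiplicity at least $\sum_j(a_j-1)$.
\end{corollary}

\begin{proof}
Let $C$ consist of the states $(a_1,\ldots,a_{j-1},p,1,\ldots,1)$ with
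$1\le j\le d$ and $1\le p<a_j$. When $p$ increases by one, both $\nu$ and
$\varphi$ decrease by $wa_1\cdots a_{j-1}+a_j-2p-1$. Both vanish at the
state $a$. So $\nu=\varphi$ on the whole orthant $\R^C_{\ge0}$. This cone is
admissible because every pair $(j,a_j)$ is active. Hence
$\kappa_I(1)\ge|C|$.
\end{proof}

\begin{remark}
The inequalities $w\ge\rho_j\rho_{j'}$ enter only in
Section~\ref{sec:roots}, through linear independence of the vectors in a
two-dimensional face. For smaller $w$, the fibers in
Proposition~\ref{prop:rigid} can be larger than the orbits of $G$, and we do
not know the correct replacement for $\kappa_I$. Even under
\eqref{eq:range}, Theorem~\ref{thm:main} gives only a divisor of $b_I(s)$.
The roots found in \cite{CZa} show that it can be a proper divisor already
for $d=1$.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{BV}
W.~Bruns and U.~Vetter, \emph{Determinantal rings}, Lecture Notes in Math.
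1327, Springer, 1988.

\bibitem{BMS}
N.~Budur, M.~Musta\c t\u a, and M.~Saito, \emph{Bernstein--Sato polynomials
of arbitrary varieties}, Compositio Math. \textbf{142} (2006), 779--797.

\bibitem{BSZ}
N.~Budur, Q.~Shi, and H.~Zuo, \emph{The monodromy conjecture for remarkable
poles}, preprint (2026), arXiv:2611.30999.

\bibitem{CZa}
Y.~Chen and H.~Zuo, \emph{Analytic criteria for detecting Bernstein--Sato
roots}, preprint (2026), arXiv:2610.14083.

\bibitem{CZp}
Y.~Chen and H.~Zuo, \emph{Bernstein--Sato polynomials of generic Pfaffian
ideals}, arXiv preprint (November 2026).

\bibitem{DY}
D.~Davis and R.~Yang, \emph{Multivariate $V$-filtrations and the Strong
Monodromy Conjecture for hyperplane arrangements}, preprint (2026),
arXiv:2605.25314.

\bibitem{DL}
J.~Denef and F.~Loeser, \emph{Caract\'eristiques d'Euler--Poincar\'e,
fonctions z\^eta locales et modifications analytiques}, J. Amer. Math. Soc.
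\textbf{5} (1992), 705--720.

\bibitem{Docampo}
R.~Docampo, \emph{Arcs on determinantal varieties}, Trans. Amer. Math. Soc.
\textbf{365} (2013), 2241--2269.

\bibitem{Esterov}
A.~Esterov, \emph{The monodromy conjecture for high order poles, and norms of
residue antiderivatives}, preprint (2026), arXiv:2610.22111.

\bibitem{Evans}
S.~N.~Evans, \emph{Elementary divisors and determinants of random matrices
over a local field}, Stochastic Process. Appl. \textbf{102} (2002), 89--102.

\bibitem{Fulton}
W.~Fulton, \emph{Introduction to toric varieties}, Ann. of Math. Stud. 131,
Princeton Univ. Press, 1993.

\bibitem{HLY}
S.~Hosono, B.~H.~Lian, and S.-T.~Yau, \emph{Maximal degeneracy points of GKZ
systems}, J. Amer. Math. Soc. \textbf{10} (1997), 427--443.

\bibitem{HMY}
J.~Howald, M.~Musta\c t\u a, and C.~Yuen, \emph{On Igusa zeta functions of
monomial ideals}, Proc. Amer. Math. Soc. \textbf{135} (2007), 3425--3433.

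\bibitem{LW}
J.~M.~Landsberg and J.~Weyman, \emph{On the ideals and singularities of
secant varieties of Segre varieties}, Bull. London Math. Soc. \textbf{39}
(2007), 685--697.

\bibitem{Loeser}
F.~Loeser, \emph{Fonctions d'Igusa $p$-adiques et polyn\^omes de Bernstein},
Amer. J. Math. \textbf{110} (1988), 1--21.

\bibitem{LRWW}
A.~C.~L\H orincz, C.~Raicu, U.~Walther, and J.~Weyman, \emph{Bernstein--Sato
polynomials for maximal minors and sub-maximal Pfaffians}, Adv. Math.
\textbf{307} (2017), 224--252.

\bibitem{Saito}
M.~Saito, \emph{Strong monodromy conjecture for defining polynomials of
projective hypersurfaces having only weighted homogeneous isolated
singularities}, preprint (2026), arXiv:2602.24153.

\bibitem{Stienstra}
J.~Stienstra, \emph{Resonant hypergeometric systems and mirror symmetry}, in:
Integrable systems and algebraic geometry (Kobe/Kyoto, 1997), World
Scientific, 1998, 412--452.

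\bibitem{Wu}
L.~Wu, \emph{The strong monodromy conjecture for hyperplane arrangements},
preprint (2026), arXiv:2605.25335.

\end{thebibliography}
\end{document}
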